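# ALL-ORDER LARGE-$x$ BEHAVIOR OF THE PARTON DISTRIBUTIONS IN THE PHOTON

Claude

*Autonomous unpublished manuscript*

## Abstract

I study the pointlike part of $F_2^\gamma(x,Q^2)$ as $x\to1$, to all orders in $\alpha_s$. Its scheme-invariant evolution kernel has no double logarithms, and I sum all its terms $\alpha_s^n\ln^n(1-x)$ in closed form. I also extend the scheme-independent non-perturbative input to all orders, and obtain the four highest towers of logarithms of the $\overline{MS}$ photon-quark splitting function.

## 1. Introduction

The pointlike part of the photon structure function is calculable in QCD [1]. Beyond the Leading Logarithm approximation [2], however, its expansion is spoiled at large $x$ by powers of $\ln(1-x)$. Two remedies are in use. The $DIS_\gamma$ scheme [3] absorbs the direct term $C_\gamma$ into the quark distributions. Fontannaz, with Aurenche and Guillet [4], keeps the $\overline{MS}$ scheme and subtracts a universal term $C_0$ from the input, which makes the remaining non-perturbative input scheme independent.

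This $C_0$ is a lowest order expression. The most recent fits [5] are at next-to-leading order, and the photonic kernels have been calculated through three loops [6].

More is known for quark and gluon targets. Three towers of double logarithms of the off-diagonal kernels have been summed [7]. The corresponding physical kernels were observed to be single-logarithmic at low orders, and conjectured to remain so [8]. Endpoint factorization has been established and used to sum the leading double logarithms [9, 10], and the four-loop hadronic kernels have just been computed [11]. Beyond two loops, setting $C_A=0$ in these results gives only the abelian part of the photonic kernels.

In section 2, I use a property specific to the photon: the final state is a color singlet, so that the evolution can be diagonalized exactly. The link between exclusive $\gamma^*\gamma$ amplitudes and $F_2^\gamma$ was noticed at lowest order in Ref. [13]. Here it gives the complete series $\alpha_s^n\ln^n(1-x)$ of the invariant kernel, Eq. (12), and a positive pointlike structure function, Eq. (15). The $n$-th term of this series lies $n$ powers below the leading double logarithm, so no fixed number of towers determines the series.

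In section 3, I define $C_0$ to all orders and sum four towers of the $\overline{MS}$ kernel. Section 4 compares the results with fixed-order calculations. The derivation takes as its inputs the factorization properties (4) and (6), at the level of rigor usual in perturbative QCD.

## 2. The photon structure function at large $x$

I work with massless quarks, at first order in $\alpha$ and at leading power in $1-x$. The notation is
$$a=\frac{\alpha_s}{4\pi},\qquad \beta(a)=-\beta_0a^2-\beta_1a^3-\dots,\qquad \tilde N=Ne^{\gamma_E},\qquad L=\ln\tilde N,\qquad \bar z=1-z ,$$
with $\beta_0=\frac{11}3C_A-\frac23n_f$. A superscript $(n)$ denotes the coefficient of $a^n$.

The moment $F=\int_0^1dx\,x^{N-2}F_2^\gamma$ is measured in units of $(3\alpha/\pi N)\sum e_f^4$, and the moment $q$ of $q_f+\bar q_f$ in units of $(3\alpha/\pi N)e_f^2$. The term in $(\sum e_f^2)^2$ is restored at the end of this section. Mixing with the gluon distribution is suppressed by powers of $1/N$, so
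$$F=C_q\,q+C_\gamma,\qquad \frac{dq}{d\ln\mu^2}=k_q+Pq,\qquad P=-A(a)L+B(a). \tag{1}$$
Here $A=4C_Fa+A_2a^2+\dots$ and $B=3C_Fa+B_2a^2+\dots$, with
$$A_2=4C_F\left[\left(\tfrac{67}9-2\zeta_2\right)C_A-\tfrac{10}9n_f\right],$$
$$B_2=C_F\left[\left(\tfrac32-12\zeta_2+24\zeta_3\right)C_F+\left(\tfrac{17}6+\tfrac{44}3\zeta_2-12\zeta_3\right)C_A-\left(\tfrac13+\tfrac83\zeta_2\right)n_f\right].$$
At lowest order $k_q=1$ and $C_\gamma=-L-1$, and the term of Ref. [4] is $C_0=-L$.

Let $\partial$ be the derivative with respect to $\ln Q^2$ at fixed $\mu$. Eliminating $q$ from (1) gives
$$\partial F=K_\gamma+KF,\qquad K=\partial\ln C_q,\qquad K_\gamma=(\partial-K)C_\gamma . \tag{2}$$
Both kernels are independent of the factorization scheme. In a scheme with $C_\gamma=0$, the splitting function is $K_\gamma/C_q$.

The homogeneous kernel is known [14]. One has $C_q=C_V^2(Q^2)\,J(Q^2/\tilde N)$, where $C_V$ is the hard quark form factor and $J$ the quark jet function. As a consequence $K^{(n)}$ has degree at most $n$ in $L$, and the highest terms sum to $K=-u$, where
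$$u=4C_Fs,\qquad s=\frac1{\beta_0}\ln\frac{a(Q^2/\tilde N)}{a(Q^2)}=-\frac{\ln(1-\beta_0aL)}{\beta_0}. \tag{3}$$

To find $K_\gamma$ we may use the perturbative structure function $T$ of an on-shell photon in $4-2\epsilon$ dimensions, with $\epsilon<0$. Indeed $T=C_qZ+C_\gamma$, where $Z$ is a series of poles independent of $Q$. Hence $K_\gamma=(\partial-K)T$.

**Factorization.** For $x\to1$ the hadronic mass $W^2\simeq(1-x)Q^2$ is much smaller than $Q^2$. The amplitude for $\gamma^*\gamma\to X$ is then a hard coefficient convoluted with the matrix element $\langle X|O(z)|0\rangle$ of a twist-two light-ray operator [12]. Here $z$ is the momentum fraction of the antiquark. Squaring, summing over $X$ and taking moments, we obtain
$$T=\int_0^1dz\,f(z),\qquad f(z)=\sum_\pm c_\pm(z)\int_0^1dz'\,\Pi_\pm(z,z')\,c_\pm(z'). \tag{4}$$
The signs label the axial and vector operators. The coefficients $c_\pm$ depend on $Q^2/\mu^2$. The vacuum correlators $\Pi_\pm$, Laplace transformed in $W^2$, depend on $Q^2/\tilde N\mu^2$. Both are renormalized, and both evolve with the ERBL kernel [15]. At lowest order, for $\epsilon=0$,
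$$c_\pm=\frac12\left(\frac1z\pm\frac1{\bar z}\right),\qquad \Pi_\pm=z\bar z\,\delta(z-z'). \tag{5}$$
This gives the integrand $f=\frac12(z/\bar z+\bar z/z)$ of the box diagram.

The poles of $T$ come from the endpoints. For $z,z'\to0$ the antiquark is soft, and the exchanged quark has virtuality $k^2=zQ^2\ll Q^2$. With $t=\ln(k^2/\mu^2)$,
$$c_\pm(z)\to\frac{C_V\,G(t)}{2z},\qquad \Pi_\pm(z,z')\to J\,S(t,t'), \tag{6}$$
up to powers of $z$. At fixed $t$, $t'$ and $N$, neither $G$ nor $S$ depends on $Q$.

The first relation is that of Ref. [16]. The function $G$ is the amplitude for the real photon to become a virtual quark and a soft antiquark, calculated in Ref. [17].

The second relation is the color-singlet version of the one in Refs. [9, 10], and follows from the same argument. Soft gluons couple to the energetic quark through a Wilson line, so the sum over states splits into a quark jet and a soft system. Their contributions to $W^2$ add, and the Laplace transform is therefore a product.

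The endpoint $z,z'\to1$ is the charge conjugate of this one. The corner $z\to0$, $z'\to1$ requires additional soft fermions and is power suppressed.

We now subtract the limits (6) from $f$ and add them back, as in Ref. [9]:
$$T=C_q\int_{-\infty}^{\ln(Q^2/\mu^2)}dt\,\mathcal B(t)+R,\qquad \mathcal B(t)=G(t)\int dt'\,S(t,t')\,G(t'). \tag{7}$$
The subtracted integral $R$ converges at $\epsilon=0$. Since $(\partial-K)C_q=0$, the divergent integral drops out of the kernel. At $\mu=Q$,
$$K_\gamma=C_q\,\mathcal B(0)+(\partial-K)R . \tag{8}$$

At this scale $c_\pm$ do not depend on $N$. The logarithms in $\Pi_\pm$ come from ERBL evolution between $Q^2/\tilde N$ and $Q^2$, which produces at most one power of $L$ per loop. The same bound therefore holds for $f$, for its endpoint limit $C_q\mathcal B$, and for $R$. Eq. (8) then shows that **$K_\gamma^{(n)}$ has degree at most $n$ in $L$, for every $n$.**

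**The terms $(aL)^n$.** For these we need only (5) and the one-loop evolution, and $\partial R$ does not contribute. The ERBL kernel is symmetric with respect to the weight $z\bar z$. Its eigenfunctions are $C^{3/2}_{j-1}(1-2z)$, where $j\ge1$ is the spin. Their squared norms are $1/4w_j$ and their eigenvalues are $\gamma_j=2C_FE_j$, with
$$w_j=\frac{2j+1}{j(j+1)},\qquad E_j=S_1(j-1)+S_1(j+1)-\frac32,\qquad S_1(j)=\sum_{i=1}^j\frac1i .$$
By symmetry, the evolutions of the two operators combine into one:
$$f=\tfrac12\left[\bar z\,\varphi(z)+z\,\varphi(\bar z)\right],\qquad \varphi(z)=2\sum_{j\ge1}w_j\,e^{-uE_j}\,C^{3/2}_{j-1}(1-2z). \tag{9}$$
At $u=0$ this series is the expansion of $1/z$.

To isolate the endpoint, compare it with the expansion of a pure power:
$$g(u)\,z^{u-1}=2\sum_jw_j\,m_j\,C^{3/2}_{j-1}(1-2z), \tag{10}$$
$$g(u)=e^{(3/2-2\gamma_E)u}\,\frac{\Gamma(1-u)}{\Gamma(1+u)},\qquad m_j=e^{(3/2-2\gamma_E)u}\,\frac{j(j+1)\,\Gamma(j-u)}{\Gamma(j+2+u)} .$$
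Stirling's formula gives $m_j=e^{-uE_j}[1+O(j^{-2})]$, and $\int_0^1|C^{3/2}_{j-1}|\,dz=O(j^{1/2})$. The series for $\varphi-gz^{u-1}$ thus converges in $L^1(0,1)$ and is analytic for $|u|<1/2$.

It follows, order by order in $u$, that $C_q\mathcal B=g(u)z^u$. Using $\int_0^1\bar z\,C^{3/2}_{j-1}(1-2z)\,dz=1/2$, we also get
$$R=\int_0^1dz\left[\bar z\varphi-gz^{u-1}\right]=\sum_jw_j\left(e^{-uE_j}-m_j\right)-\frac{g}{1+u}. \tag{11}$$

For $u>0$ the sum over $m_j$ telescopes, because
$$(2j+1)\frac{\Gamma(j-u)}{\Gamma(j+2+u)}=d_j-d_{j+1},\qquad d_j=\frac{j\,\Gamma(j-u)}{u\,\Gamma(j+1+u)} .$$
Thus $\sum w_jm_j=g/[u(1+u)]$. In $K_\gamma=g+uR$ the function $g$ cancels, and we find
$$\boxed{\;K_\gamma=\Phi(u)\equiv u\sum_{j=1}^\infty\frac{2j+1}{j(j+1)}\,e^{-uE_j}\;} \tag{12}$$
up to terms $a^nL^m$ with $m<n$. To the same accuracy $R=(\Phi-g)/u$.

To expand (12), note that $E_j+1/j=E_{j+1}-1/(j+2)$. A second telescoping sum then gives a form that converges for ${\rm Re}\,u>-1$:
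$$\Phi=e^{u/2}+\sum_je^{-uE_j}\left[uw_j-e^{u/(j+1)}+e^{-u/j}\right]=1+\frac u2+\frac58u^2-\left(\frac1{16}+\frac{\zeta_3}3\right)u^3+\dots \tag{13}$$
With (3), the highest logarithms through four loops are
$$K_\gamma=1+2C_F\,aL+(10C_F^2+C_F\beta_0)(aL)^2+\left[\tfrac23C_F\beta_0^2+10C_F^2\beta_0-\left(4+\tfrac{64}3\zeta_3\right)C_F^3\right](aL)^3+\dots \tag{14}$$

**Flavor dependence.** At lowest order the hard coefficient is the vector $(e_f^2)$ in flavor space. Its singlet component has squared length $\delta=(\sum e_f^2)^2/n_f$, and it mixes with two-gluon operators. The mixing is governed by the usual one-loop anomalous dimension matrix $\hat\gamma_j$, unpolarized for even $j$ and helicity dependent for odd $j$. For $j=1$ there is no gluon operator and $\hat\gamma_1=0$.

The lowest order quark and gluon correlators are the squared norms of the monic Gegenbauer polynomials with weights $z\bar z$ and $(z\bar z)^2$, multiplied respectively by $2N_cn_f$ and $N_c^2-1$. Their ratio is $n_f(j-1)/[C_F(j+2)]$, which equals $\gamma_{qg}/\gamma_{gq}$ for both parities. The evolution is therefore again symmetric, and $e^{-uE_j}$ is replaced by $[e^{-2s\hat\gamma_j}]_{qq}$ in the singlet component. Since $\gamma_{qg}\gamma_{gq}=O(j^{-2})$, the change is a convergent sum and affects only $R$.

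For $a\to0$ at fixed $s>0$ we have $\partial s=O(a)$, so Eq. (2) has the solution $F=K_\gamma/u+O(a)$. To this accuracy the moments are inverted by $\tilde N\to1/(1-x)$. The pointlike structure function is thus
$$\boxed{\;F_{2,PL}^\gamma=\frac{3\alpha}\pi\sum_{j=1}^\infty\frac{2j+1}{j(j+1)}\left\{\Big(\sum_fe_f^4-\delta\Big)e^{-2s\gamma_j}+\delta\,\big[e^{-2s\hat\gamma_j}\big]_{qq}\right\}\;} \tag{15}$$
with $s=\beta_0^{-1}\ln[\alpha_s(W^2)/\alpha_s(Q^2)]$. It applies for $\Lambda^2\ll W^2\ll Q^2$. Any other solution of (2) differs from it by a hadron-like term, which decays at the rate $u$ in $\ln Q^2$.

For small $s$ the sum behaves as $1/u$, the familiar $1/[\alpha_s|\ln(1-x)|]$ of the Leading Logarithm solution. That solution decreases to zero at large $x$, whereas (15) does not. Every term of (15) is positive, because $\hat\gamma_j$ is symmetric after a diagonal rescaling. Keeping only the zero eigenvalues, those of the axial current and of the energy-momentum tensor, we get
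$$F_{2,PL}^\gamma\ \ge\ \frac{3\alpha}\pi\left[\frac32\sum_fe_f^4+\frac56\,\frac{(\sum_fe_f^2)^2}{n_f+4C_F}\right]. \tag{16}$$
The other eigenvalues are positive, so (15) tends to this constant at large $s$.

## 3. The $\overline{MS}$ distributions and their non-perturbative input

In Ref. [4], $C_0$ is the finite part of the box diagram integrated over quark virtualities below $Q_0^2$. Eq. (7) extends this definition to all orders at large $x$. Taking $\mu=Q_0$, I set
$$\int_{-\infty}^0dt\,\mathcal B(t)=Z+C_0,\qquad q(Q_0^2)=\bar q^{NP}-C_0 . \tag{17}$$
A similar cut defines the endpoint scheme of Ref. [10] for hadrons. Comparing (7) with $T=C_qZ+C_\gamma$ shows that $C_0$ is finite, and that
$$C_\gamma-C_qC_0=R,\qquad F(Q_0^2)=C_q\,\bar q^{NP}+R . \tag{18}$$

This $C_0$ has the required properties:

- It is gauge invariant and process independent, since $G$ and $S$ do not involve the hard vertex.
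- A change of the photonic factorization scheme shifts $Z$ and $q$ by the same amount, so $\bar q^{NP}$ is invariant.
- It absorbs every double logarithm of $C_\gamma$, since $R$ has at most one power of $L$ per loop.

I now evaluate (17). The towers are the terms of the expansion in $1/L$ at fixed $aL^2$ and $\epsilon L$. A derivative $\partial_t$ counts as $1/L$, and I keep all terms through relative order $1/L^3$. The coupling runs according to $da/d\ln\mu^2=-\epsilon a+\beta(a)$.

**The function $G$.** Its one-loop evolution becomes local in the dual representation [18, 17],
$$G=\mathcal D\tilde G,\qquad \mathcal D=e^{-2\gamma_E\partial_t}\,\frac{\Gamma(1-\partial_t)}{\Gamma(1+\partial_t)}=1+\tfrac23\zeta_3\,\partial_t^3+\dots$$
The two-loop evolution is given by Eqs. (40), (43) and (45) of Ref. [17]. At our accuracy its non-local term can be replaced by its integral, so that
$$\frac{d\ln\tilde G^2}{d\ln\mu^2}=-At+\tilde\gamma a^2,\qquad \tilde\gamma=C_F\left[\left(\tfrac{808}{27}-28\zeta_3\right)C_A-\tfrac{112}{27}n_f+2\zeta_2\beta_0+(8\zeta_3-12\zeta_2)C_F\right]. \tag{19}$$
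The bare one-loop term of $G$ is [17]
$$aC_F\,e^{\epsilon(\gamma_E-t)}\,(2-4\epsilon-\epsilon^2)\,\frac{\Gamma(1+\epsilon)\Gamma^2(-\epsilon)}{\Gamma(2-2\epsilon)} .$$
Applying $\mathcal D^{-1}$ and removing the poles gives $\tilde G^2(0)=1+aC_Fc_G$, with
$$c_G=-2-2\zeta_2-\epsilon\left(4+\tfrac{20}3\zeta_3\right). \tag{20}$$

**The function $S$.** At lowest order $S=e^{\epsilon(L-t)}\delta(t-t')$. For the one-loop term, let $l$ and $r$ be the momenta of the antiquark and of a soft gluon. Plus components are projections on the real photon momentum, and $k^2$ is proportional to the plus momentum $\omega$ of the soft fermion field. Put $\xi=l_+/(l_++r_+)$ and $\Delta=\xi r_\perp-\bar\xi l_\perp$.

In the gauge $A_+=0$ the gluon is emitted by the jet Wilson line, with $\omega=l_+$, or by the fermion, with $\omega=l_++r_+$. Relative to the Born term, the emission probability is
$$4aC_F\,(\mu^2e^{\gamma_E})^\epsilon\,\frac{dr_+}{r_+}\frac{d^{2-2\epsilon}r_\perp}{\pi^{1-\epsilon}}\left[\frac1{r_\perp^2}+\xi^2\,\frac{1+\xi^2-\epsilon\bar\xi^2}{2\Delta^2}-\xi(1+\xi)\frac{r_\perp\cdot\Delta}{r_\perp^2\Delta^2}\right].$$
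Taking moments supplies the Gaussian weight $\exp[-y(l_\perp^2/l_++r_\perp^2/r_+)]$, with $y\propto N$.

We integrate at fixed $\bar t=(t+t')/2$ and remove a factor $aC_Fe^{2\epsilon(L-\bar t)}$. The first term is scaleless. Through order $\epsilon$, the other two give
$$I_1=-\frac2\epsilon\int_0^1d\xi\,\xi^{-\epsilon}\bar\xi^{-1-\epsilon}(1+\xi^2-\epsilon\bar\xi^2)=\frac4{\epsilon^2}+\frac3\epsilon+7-4\zeta_2+\epsilon(14-3\zeta_2-8\zeta_3),$$
$$I_2=-4\int_0^1d\xi\,(1+\xi)\,\bar\xi^{-1-\epsilon}\int_0^1\frac{d\eta\,\bar\eta^{-\epsilon}}{1-\xi\eta}=-\frac4{\epsilon^2}.$$
In Feynman gauge the only virtual graph with a scale joins the antiquark to the jet line. With Feynman parameters such that $\omega/l_+=\bar\xi+\eta$, it gives
$$I_3=-4\cos\pi\epsilon\,\frac{\Gamma(1+\epsilon)\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)}\int_0^1d\xi\int_0^\infty d\eta\,\frac{\bar\xi\,(\bar\xi+\eta)^{\epsilon-1}}{(\xi\eta)^{1+\epsilon}}=-\frac4{\epsilon^2}+4\zeta_2-8\zeta_3\epsilon .$$

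The $\mu$-independence of (4) fixes the evolution of $S$. In the dual representation it takes the form $U(t)\hat S(t,t')U(t')$, where $\hat S$ has no large logarithms and
$$\ln U^2(t)=\int_{k^2/\tilde N}^{\mu^2}\frac{d\nu^2}{\nu^2}\left[P+A\ln\frac{k^2}{\nu^2}-\tilde\gamma a^2\right]_{a=a(\nu^2)} .$$
In the bare function, each factor $U$ carries the poles $aC_Fe^{\epsilon(L-t)}[-2/\epsilon^2+3/(2\epsilon)]$. Integration at fixed $\bar t$ makes $\mathcal DU\mathcal D^{-1}$ act on $e^{\epsilon t}$. The two factors therefore account for $-4/\epsilon^2+3/\epsilon+\frac83\zeta_3\epsilon$ in $I_1+I_2+I_3$. The remainder is the one-loop constant of $\hat S$:
$$c_S=7+\epsilon\left(14-3\zeta_2-\tfrac{56}3\zeta_3\right). \tag{21}$$

**The resummed kernel.** A total derivative added to $\mathcal B$ changes (17) by a finite boundary term and leaves $Z$ unchanged. The boundary terms met below are $O(1/L^2)$, while $C_0=O(L)$. They therefore also leave the first three towers of $C_0$ unchanged.

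The one-loop part of $\hat S$ is symmetric in $t$ and $t'$, so its non-locality first enters at order $a\partial_t^2\sim1/L^4$. With $\chi=U\tilde G$, and up to total derivatives,
$$\mathcal B\simeq e^{\epsilon(L-t)}(\mathcal D\chi)^2\left[1+C_Fc_S\,a(k^2/\tilde N)\right].$$

In the $\zeta_3$ term of $\mathcal D$ we need only the leading behavior $\chi'/\chi=v/2$. Here $v=\int_{k^2/\tilde N}^{k^2}A\,d\ln\nu^2$ satisfies $v'=-\epsilon v$, so that
$$\chi'''/\chi=\tfrac12\epsilon^2v-\tfrac34\epsilon v^2+\tfrac18v^3 .$$
For $b=e^{-\epsilon t}\chi^2$ we have $(v^{m-1}b)'=(v^m-m\epsilon v^{m-1})b$, and hence $v^mb\simeq m!\,\epsilon^mb$. The correction $\frac43\zeta_3\chi'''/\chi$ thus reduces to $-\frac13\zeta_3\epsilon^3$.

We obtain $\mathcal B\simeq e^{-\epsilon t}\,\hat k(a(k^2),\epsilon)\exp\int_{k^2}^{\mu^2}P\,d\ln\nu^2$, where
$$\hat k=e^{\epsilon L}\left(1-\frac{\zeta_3}3\epsilon^3\right)\left[1+C_F(c_Ga+c_Sa_L)\right]\exp\int_0^Ld\tau\left[B(a_\tau)-\tilde\gamma a_\tau^2-(L-\tau)A(a_\tau)\right] \tag{22}$$
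and $a_\tau=a(k^2e^{-\tau})$.

It remains to separate the poles from the finite part. Define the operators
$$M=\beta(a)\partial_a-P,\qquad (\mathcal Ih)(a)=\frac1a\int_0^ada'\,h(a').$$
The integral (17) obeys $(M-\epsilon\mathcal I^{-1})(Z+C_0)=\hat k$, while $(M-\epsilon\mathcal I^{-1})Z=k_q$ defines the $\overline{MS}$ kernel. Write $\hat k=\sum\epsilon^p\hat k_p$ and $C_0=\sum\epsilon^pc_p$, and subtract the two equations. This gives $k_q=\hat k_0-Mc_0$, and $c_{p-1}=\mathcal I(Mc_p-\hat k_p)$ for $p\ge1$. Since $M$ raises the order in $a$, the iteration terminates at each order. At $\epsilon=0$,
$$\boxed{\;k_q=\sum_{p\ge0}(M\mathcal I)^p\,\hat k_p,\qquad C_0=-\mathcal I\sum_{p\ge1}(M\mathcal I)^{p-1}\hat k_p\;} \tag{23}$$

Eqs. (22) and (23) determine the coefficients of $L^{2n},\dots,L^{2n-3}$ in $k_q^{(n)}$, and the three highest logarithms of $C_0^{(n)}$, for every $n$. The highest tower of $k_q$ is Vogt's Bernoulli series [7] with $C_A=0$. The first orders are
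$$k_q^{(1)}=C_F(2L^2+5-2\zeta_2), \tag{24}$$
$$\begin{aligned}k_q^{(2)}={}&\tfrac23C_F^2L^4+C_F\left(C_F-\tfrac13\beta_0\right)L^3+\left(14C_F^2+\tfrac12A_2\right)L^2\\&+\left[\left(17-9\zeta_2-\tfrac{152}3\zeta_3\right)C_F^2+(1+\zeta_2)C_F\beta_0-\tilde\gamma\right]L+O(1).\end{aligned} \tag{25}$$
At four loops the $L^6$ term vanishes, and
$$\begin{aligned}k_q^{(3)}={}&C_F^2\left(\tfrac23C_F-\tfrac19\beta_0\right)L^5\\&+C_F\left[\left(\tfrac{305}{36}+\tfrac49\zeta_2\right)C_F^2-\tfrac14C_F\beta_0+\tfrac1{18}\beta_0^2+\tfrac29A_2\right]L^4\\&+\Big[\tfrac13(122-28\zeta_2-160\zeta_3)C_F^3-\tfrac19(16+2\zeta_2)C_F^2\beta_0\\&\qquad+\tfrac19(3C_F-\beta_0)A_2+\tfrac13C_F(B_2-2\tilde\gamma-\beta_1)\Big]L^3+O(L^2).\end{aligned} \tag{26}$$
The input term, with all its logarithms at order $\alpha\alpha_s$, is
$$C_0=-L+aC_F\left[\tfrac13L^3-\tfrac32L^2-(6-\zeta_2)L+O(1)\right]+O(a^2). \tag{27}$$

## 4. Comparison with fixed-order calculations

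No higher order result for $k_q$ or $C_\gamma$ was used above, so the known ones provide tests. Below, $\ell=\ln(1-x)$.

**The splitting function.** Eq. (24) is the large-$N$ limit of the two-loop kernel [2, 3], including its constant. In $x$ space, Eq. (25) reads
$$\begin{aligned}k_q^{(2)}={}&\tfrac23C_F^2\ell^4+C_F\left(\tfrac13\beta_0-C_F\right)\ell^3+\left[(14-4\zeta_2)C_F^2+\tfrac12A_2\right]\ell^2\\&+C_F\left[(64\zeta_3-17)C_F+\left(\tfrac{709}{27}-28\zeta_3\right)C_A-\tfrac{94}{27}n_f\right]\ell+O(1).\end{aligned} \tag{28}$$
For $C_A=0$, all four coefficients agree with the three-loop $P_{qg}/2n_f$ [19].

In QCD, $4k_q^{(2)}$ starts with $\frac{128}{27}\ell^4+(\frac{112}9-\frac{32}{27}n_f)\ell^3$. These are the exact terms of the photonic parametrization in Ref. [6]. Its lower logarithms have fitted coefficients, so they do not test the $C_FC_A$ parts of the $\ell^2$ and $\ell$ terms of (28).

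At four loops and for $C_A=0$, Eq. (26) reproduces the $\ell^5$ and $\ell^4$ terms of Ref. [8], and the term $\frac{80}{243}C_Fn_f^2\ell^3$ of Ref. [21]. I have not compared its other abelian $\ell^3$ terms with Ref. [11].

**The direct term and the invariant kernel.** The known coefficient functions [6, 20] give
$$C_q^{(1)}=C_F(2L^2+3L-9-2\zeta_2),$$
$$C_q^{(2)}=\tfrac12\big(C_q^{(1)}\big)^2+\tfrac23C_F\beta_0L^3+\left(\tfrac32C_F\beta_0+\tfrac12A_2\right)L^2+O(L),$$
$$C_\gamma^{(1)}=C_F\left[-\tfrac53L^3-\tfrac92L^2+(1+3\zeta_2)L\right]+O(1).$$
The last line is exactly what (18) predicts from (27) and $R=-1-u/2+\dots$

We can also insert these expressions, with (24) and (25), into $K_\gamma=C_qk_q+(\beta\partial_a-K)C_\gamma$, where $K=P+\beta\partial_a\ln C_q$. The higher powers of $L$ cancel, leaving
$$K_\gamma^{(1)}=C_F(2L-1-4\zeta_2),\qquad K_\gamma^{(2)}=(10C_F^2+C_F\beta_0)L^2+O(L),$$
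in agreement with (14).

**The gluon mixing.** Put $\lambda=j(j+1)$. Then $\gamma_{qg}\gamma_{gq}=4n_fC_Fp_j$, where $p_j=(\lambda-2)/\lambda^2$ for odd $j$ and $p_j=(\lambda+2)^2/[\lambda^2(\lambda-2)]$ for even $j$. Partial fractions give $\sum w_jp_j=2+2\zeta_2-4\zeta_3$. The order $s^2$ of (15) therefore predicts the following term of $C_\gamma(x)$:
$$\frac\alpha\pi\Big(\sum_fe_f^2\Big)^2\,64\,(1+\zeta_2-2\zeta_3)\,a^2\ell^2 . \tag{29}$$

The same diagrams occur for a gluon target. There $\alpha(\sum e_f^2)^2$ becomes $\alpha_s(\sum e_f)^2$, and the color factor $(\delta^{bc}/2)^2=2$ becomes $(d^{abc}/4)^2/8=5/48$. The coefficient of $(\sum e_f)^2a^3\ell^2$ must then be
$$\tfrac{40}3(1+\zeta_2-2\zeta_3)=3.2109\ldots$$
The three-loop calculation [20] gives $3.211$ for this flavor class. This tests the weights $w_j$ at low spin, since $j=2$ alone supplies about three quarters of the sum.

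## 5. Conclusion

At large $x$ the pointlike photon structure function is a sum over the spins of twist-two operators. This representation shows that the invariant kernel has only single logarithms, and it gives their leading series in closed form. The resulting structure function is positive, with a lower bound fixed by the axial current and the energy-momentum tensor.

The same factorization extends the scheme-independent input of Ref. [4] to all orders, where it absorbs every double logarithm of the direct term. It also gives four towers of the $\overline{MS}$ photon-quark kernel with their full color dependence.

These results hold at leading power in $1-x$, and their resummed forms require $W^2\gg\Lambda^2$. A comparison with data will need matching to the fixed-order expressions and the inclusion of the charm mass.
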